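\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Larsen's conjecture and logarithmic growth of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
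\maketitle

\section{Introduction}

The following conjecture is due to Larsen \cite{Lar}; see also \cite{IL3}.

\begin{conjecture}
\label{larsen}
Let $A\ne0$ be an abelian variety over an infinite finitely generated
field $K$. For every finitely generated subgroup $G$ of $\Gal(K_s/K)$,
the rank of $A$ over the fixed field $K_s^G$ is infinite.
\end{conjecture}

It holds for almost all choices of the generators \cite{FJ}, and for one
generator in characteristic not $2$ \cite{IL1}. For elliptic curves over $\Q$,
T.~and V.~Dokchitser \cite{DD} deduced it from the parity conjecture, and also
from the finiteness of Tate--Shafarevich groups. Im and Larsen have since proved
it for Jacobians of split hyperelliptic curves \cite{IL2} and for all elliptic
curves in characteristic~$0$ \cite{IL4}. Their method needs a hyperelliptic
curve with a non-constant map to $A$, and a very general abelian variety of
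dimension at least $3$ has none \cite{Pir}.

All of this work produces points that $G$ fixes. We take up the opposite
problem, that of producing a finitely generated $G$ that fixes no new points.
We show that this is always possible when the rank of $A$ grows slowly.

\begin{theorem}
\label{main1}
For every $c>0$ there is an integer $e$ with the following property.
Let $A$ be an abelian variety over a field $K$, and suppose that
$$
  \rk\bigl(A(L)/A(K)\bigr)\le c\log[L:K]
$$
for every finite Galois extension $L/K$. Then there is a subgroup
$G\subset\Gal(K_s/K)$ with $e$ generators such that $A(K_s^G)/A(K)$ is torsion.
\end{theorem}

Logarithmic growth is the least that can occur when $K$ is finitely generated
over $\Q$. Indeed, Hilbert irreducibility applied to a curve in $A$ gives
infinitely many independent points of some bounded degree $d$
(see \cite{IL3} \S2), and $n$ of them lie in a Galois extension of degree at most
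$(d!)^n$. So the theorem says that \emph{any abelian variety for which this trivial
lower bound has the right order of magnitude is a counterexample to
Conjecture~\ref{larsen}}. Note that $G$ cannot be found by choosing its generators
at random, by \cite{FJ}.

Over function fields the condition becomes purely geometric. For an abelian
variety $A/k$, let $\gamma_n(A)$ be the least gonality of a curve over $\bar k$
whose Jacobian has $A^n$ as a quotient. Fibre products show that $\gamma_n(A)$
grows at most exponentially.

\begin{theorem}
\label{main2}
Let $A$ be a geometrically simple abelian variety over a finitely generated
field $k$ of characteristic not $2$. The limit
$\gamma(A)=\lim\gamma_n(A)^{1/n}$ exists. If $\gamma(A)>1$, then the quadratic
twist of $A$ by $u$ over $K=k(u)$ has rank $0$ over $K_s^G$ for some finitely
generated $G$. Thus Conjecture~\ref{larsen} implies that
$\gamma_n(A)=2^{o(n)}$ for every such $A$.
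\end{theorem}

\begin{remark}
These theorems stop short of disproving Conjecture~\ref{larsen}, because we
cannot verify their hypotheses for any particular $A\ne 0$. We expect that
$\gamma(A)>1$ for a very general $A$ of large dimension, but the known lower
bounds for gonality in such varieties \cite{Voi,Mar} are far too weak to show it.
\end{remark}

The usual way to prove cases of the conjecture is to realise in $A(K_s)\otimes\Q$
a representation of a finite group in which any $e$ elements have a common
non-zero fixed vector (\cite{IL3} \S3); in \cite{DD} the group is
$\F_p^r\rtimes C_2$. Both theorems come from the fact that this forces some
subrepresentation to be large compared with the group acting on it.

\begin{proposition}
\label{groups}
For every $c>0$ there is an integer $e$ with the following property.
Let $\Gamma$ be a finite group and $I$ a finite family of irreducible
$\Q$-representations of $\Gamma$. For $S\subset I$ write $\Gamma^S$ for the image
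of $\Gamma$ in $\prod_{V\in S}\GL(V)$. Suppose that
$$
  \sum_{V\in S}\dim V\le c\log|\Gamma^S|\qquad\text{for all }S\subset I.
$$
Then there are $e$ elements of $\Gamma$ that have no common non-zero fixed vector
in any $V\in I$.
\end{proposition}

For $\Gamma=\F_2^r$ this follows from Edmonds' theorem on covering a matroid by
independent sets \cite{Ed1}. Our proof of the general case uses the classification
of finite simple groups. The logarithm is optimal (Remark~\ref{sharp}).

The proposition also applies to points on arbitrary varieties.

\begin{corollary}
\label{points}
Let $X$ be a variety over a field $K$, with
$|X(L)\setminus X(K)|\le c\log[L:K]$ for every finite Galois extension $L/K$.
Then $X(K_s^G)=X(K)$ for some $G\subset\Gal(K_s/K)$ with $e=e(c)$ generators.
\end{corollary}

Junker and Koenigsmann \cite{JK} conjecture that over an infinite field with
finitely generated absolute Galois group, a smooth curve with a rational point has
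infinitely many. (This implies Conjecture~\ref{larsen}, by \cite{FP}.) By Faltings'
theorem, one pointed curve of genus at least $2$ over a number field that satisfies
the hypothesis of the corollary would refute it. The closest earlier statement that
we know is Pyber's conjecture \cite{Pyb}, that in an irredundant cover of a group by
$m$ subgroups their intersection has index $2^{O(m)}$. It concerns fixed points
rather than fixed vectors, and we do not use it.

\medskip
\noindent
{\bf Notation.}
We write $K_s$ for the separable closure of $K$ and $\Alt_q$ for the alternating
group. Logarithms are to base $2$. For $x\in\R^I$ and $S\subset I$ we put
$x(S)=\sum_{i\in S}x_i$.

A \emph{rank function} on a finite set $I$ is a real function $f$ on its subsets
such that $f(\emptyset)=0$ and the increments $f(i|S)=f(S\cup\{i\})-f(S)$ are
non-negative and do not increase as $S$ grows. Put
$$
  P(f)=\{x\in\R_{\ge0}^I : x(S)\le f(S)\text{ for all }S\subset I\}.
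$$
Each total order on $I$ gives a \emph{greedy vector} $x_i=f(i|\{j:j<i\})$.
We use Edmonds' theorem \cite{Ed2} that the greedy vectors lie in $P(f)$, and that
every element of $P(f)$ is bounded above, coordinatewise, by a convex combination
of them.

\section{Proof of Theorem \ref{main1}}

Take $e$ from Proposition \ref{groups}. For a finite Galois extension $L/K$ put
$W_L=(A(L)/A(K))\otimes\Q$. This is a finite-dimensional representation of
$\Gamma=\Gal(L/K)$; write it as $\bigoplus_{V\in I}V$ with each $V$ irreducible.

Let $S\subset I$, and let $L'$ be the subfield of $L$ with $\Gal(L'/K)=\Gamma^S$.
Taking invariants is exact on $\Q$-representations, so
$W_L^{\Gal(L/L')}=W_{L'}$. This space contains every $V\in S$, whence
$$
  \sum_{V\in S}\dim V\le\dim W_{L'}\le c\log|\Gamma^S|.
$$
By the proposition, the set of tuples in $\Gal(K_s/K)^e$ that have no common
non-zero fixed vector in $W_L$ is non-empty. It is closed, and it shrinks as $L$
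grows. By compactness some tuple belongs to it for all $L$. The group $G$ generated
by this tuple has $W_L^G=0$ for all $L$, as required.

\section{Proof of Theorem \ref{main2}}

We first check that $\gamma_{m+n}(A)\le\gamma_m(A)\gamma_n(A)$. Let $X_1$ and
$X_2$ be curves that attain the two minima on the right. Their maps of least degree
to $\PP^1$ are separable, and we can make the branch loci disjoint by an automorphism
of $\PP^1$. As $\PP^1$ is simply connected, $X=X_1\times_{\PP^1}X_2$ is then smooth
and irreducible. Consider pullback followed by pushforward,
$$
  \Jac X_1\times\Jac X_2\longrightarrow\Jac X\longrightarrow\Jac X_1\times\Jac X_2.
$$
The diagonal entries of the composite are positive integers, and the others factor
through $\Jac\PP^1=0$. So the second map is surjective, which gives the inequality.
By Fekete's lemma $\gamma=\gamma(A)$ exists, and $\gamma_n(A)\ge\gamma^n$ for all~$n$.

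Now suppose $\gamma>1$. Put $t=\sqrt u$ and $F=k_s(t)$, so that $A(F)=A(k_s)$.
If $L/F$ is Galois of degree $d$, then $L\bar k$ is the function field of a curve
$X/\bar k$ of gonality at most $d$, and
$$
  A(L)/A(F)\subset A(L\bar k)/A(\bar k)=\Hom(\Jac X,A_{\bar k}).
$$
The last group has rank $n\rk\End A_{\bar k}$, where $n$ is the multiplicity of $A$
as an isogeny factor of $\Jac X$. Since $\gamma^n\le d$, Theorem~\ref{main1} applies
to $A/F$. It gives a finitely generated $G_0\subset\Gal(K_s/F)$ such that
$A(K_s^{G_0})/A(k_s)$ is torsion.

Let $G$ be generated by $G_0$ and an element $\tau\in\Gal(K_s/k_s(u))$ with
$\tau t=-t$. A point of the twist over $K_s^G$ is a point $P\in A(K_s^{G_0})$ with
$\tau P=-P$. Some multiple $mP$ with $m\ge1$ lies in $A(k_s)$ and is fixed by $\tau$.
Hence $2mP=0$.

\section{Proof of Proposition \ref{groups}}

We will choose the elements in stages, multiplying them at each stage by elements
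that act trivially on the representations they already take care of. The first
lemma says which elements to use at which stage. Its proof follows the usual
induction for Hall's marriage theorem.

\begin{lemma}
\label{hall}
Let $\delta,B>0$ and let $k\ge1$ be an integer. Let $X$ be a finite set with
weights $w_x>0$, and $f_1,\dots,f_e$ rank functions on $X$ with
$$
  2\delta\, w(S)\le f_j(S)\le B\,w(S)\qquad\text{for all $S$ and $j$.}
$$
If $e\ge2kB/\delta$, then there are a total order on $X$ and $k$-element sets
$J(x)\subset\{1,\dots,e\}$ such that
$$
  f_j\bigl(x\,|\,\{y<x: j\in J(y)\}\bigr)\ge\delta w_x
  \qquad\text{for all }x\in X,\ j\in J(x).
$$
\end{lemma}

\begin{proof}
Put $F=\sum f_j$ and $\lambda=e\delta+2kB\le2e\delta$. We argue by induction on
$|X|$, with the lower bound on the $f_j$ replaced by the weaker assumption
\begin{equation}
\label{weak}
  F(S)\ge\lambda w(S)-kB\min_{y\in S}w_y\qquad\text{for all }S\ne\emptyset.
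\end{equation}
For $Y\subset X$, the \emph{contraction} $S\mapsto f_j(S\cup Y)-f_j(Y)$ is a rank
function on $X\setminus Y$. It is at most $f_j$, so it satisfies the same upper bound.

Suppose first that $F(Y)\le\lambda w(Y)$ for some non-empty proper subset $Y$.
Applying \eqref{weak} to $S\cup Y$ shows that the contractions by $Y$ satisfy
\eqref{weak}. Use induction on $Y$ and on $X\setminus Y$, and put $Y$ first in the
order. This works because increments do not decrease when the set is made smaller.

Otherwise $F(S)>\lambda w(S)$ for all non-empty proper $S$. Take $x$ of least weight.
By \eqref{weak}, $F(\{x\})\ge(e\delta+kB)w_x$, so $f_j(\{x\})\ge\delta w_x$ for at
least $k$ indices~$j$. Let $J(x)$ consist of $k$ of them, put $x$ first, and contract
$f_j$ by $\{x\}$ for $j\in J(x)$ only. For $S\subset X\setminus\{x\}$ this lowers
$F(S)$ by at most $kBw_x$. So \eqref{weak} holds on $X\setminus\{x\}$, and induction
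applies.
\end{proof}

Next we need the structure of finite linear groups. The following estimate is of a
standard kind; compare \cite{Wei,Col}. The \emph{standard representation} of $\Alt_q$
is the non-trivial constituent of its permutation representation.

\begin{lemma}
\label{prim}
There is an absolute constant $C$ with the following property. Let $T$ be a primitive
permutation group of degree $d$, or a finite irreducible primitive subgroup of
$\GL_d(\Q)$. Then $T$ has a normal subgroup $R$ with $\log|T/R|\le Cd^{4/5}$, such
that $R=1$ or $R\cong\Alt_q$ with $q\ge9$. If $R\ne1$, then $q=d$ in the permutation
case, and $\Q^d$ is a multiple of the standard representation of $R$ in the
linear case.
\end{lemma}

\begin{proof}
For bounded $d$ the order of $T$ is bounded (by Minkowski's theorem in the linear
case), so assume that $d$ is large. A primitive permutation group that does not
contain $\Alt_d$ has order less than $50d^{\sqrt d}$ \cite{Maroti}. This settles the
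permutation case.

In the linear case every normal subgroup of $T$ acts isotypically on $\Q^d$, by
Clifford's theorem. Its complex irreducible constituents are therefore Galois
conjugate, and each is faithful. Let $Z$ be a maximal abelian normal subgroup and
$T'$ its centraliser. Then $Z$ is cyclic with $|\Aut Z|\le d$, so $[T:T']\le d$ and
$|Z|\le2d^2$. Let $F$ be the Fitting subgroup of $T'$. All its abelian characteristic
subgroups lie in $Z$, so $F$ has centre $Z$ and class at most $2$. As it has a
faithful irreducible representation of degree at most $d$, we get $[F:Z]\le d^2$.

Let $E_1,\dots,E_t$ be the components of $T'$. A faithful irreducible constituent for
their product is a tensor product of representations of the $E_j$. Their degrees
$d_j\ge2$ satisfy $\prod d_j\le d$, and in particular $t\le\log d$. The centraliser in
$T'$ of the generalised Fitting subgroup $FE_1\cdots E_t$ is $Z$, so
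$$
  |T|\le d\,|Z|\,|\Aut F|\,t!\prod_j|\Aut E_j|=2^{O(\log^2d)}\prod_j|\Aut E_j|.
$$
If $E_j$ is not a cover of an alternating group, then $\log|\Aut E_j|=O(\log^2d)$ by
the classification and the bounds of Landazuri and Seitz \cite{LS}. Suppose it covers
$\Alt_q$, with $q$ large. Then $|\Aut E_j|\le q!$, and every non-trivial irreducible
representation of $E_j$ other than the standard one has degree at least $q(q-3)/4$
\cite{Ras,Sch}. So at most one component has $q>d^{3/4}$, and if one does then it is
$\Alt_q$, acting by standard representations. Let $R$ be this component if it exists,
and $R=1$ if not. Then $\log|T/R|=O(d^{3/4}\log^2d)$.
\end{proof}

Let $H\subset\GL(V)$ be finite and irreducible, with $V$ of dimension $n$ over $\Q$.
Repeatedly taking a coarsest system of imprimitivity gives $H$-stable decompositions
into \emph{blocks}
$$
  V=\bigoplus_{x\in X_i}V_x\qquad(0\le i\le s),
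$$
each refining the next, with $|X_s|=1$ and $H$ transitive on each $X_i$. The
stabiliser of a block of $X_0$ acts on it as a primitive linear group $T_0$. For
$i\ge1$, the stabiliser of a block of $X_i$ permutes its \emph{sub-blocks} in
$X_{i-1}$ as a primitive group $T_i$. Write $n_i$ for the dimension of a block of
$X_i$, so that $n_i\ge2n_{i-1}$ for $i\ge1$. Let $H_i$ be the kernel of the action
on $X_i$, and put $H_{-1}=1$, $n_{-1}=1$.

The group $H_i/H_{i-1}$ embeds in $T_i^{n/n_i}$. Take $R_i\subset T_i$ from
Lemma~\ref{prim}, and let $L_i\subset H_i$ be the preimage of $R_i^{n/n_i}$. It is
normal in $H$, and
\begin{equation}
\label{layers}
  \log|H_i/L_i|\le Cn\,n_i^{-1/5},\qquad \log|E|\le Cn_i^{4/5}
\end{equation}
for every composition factor $E$ of $H_i/L_i$. The projections of $L_i/H_{i-1}$ are
normal in $R_i$. So if this group is non-trivial, it is a subdirect product of
non-abelian simple groups. It is then a product of $k$ diagonal copies of
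$R_i=\Alt_q$, whose supports partition $X_i$. These are permuted transitively by $H$,
so $L_i/H_{i-1}\cong\Alt_q^k$ is a chief factor of $H$. We call it \emph{natural}.
It satisfies
\begin{equation}
\label{natural}
  k\le n/n_i,\qquad kq\le2n/n_{i-1}.
\end{equation}

Let $Q\ge9$ be an integer, to be chosen later. For a finite group $H$ let $\alpha(H)$
be the sum of $\log|E|$ over its composition factors $E\cong\Alt_q$ with $q>Q$, and put
$\beta(H)=\log|H|-\alpha(H)$. Both are non-negative and additive in exact sequences.
With $H$ as above, \eqref{layers} and \eqref{natural} give
$\beta(H_i/H_{i-1})\le(C+\log Q!)\,n\,n_i^{-1/5}$. Put $B=8(C+\log Q!)$. Summing a
geometric series, we find
\begin{equation}
\label{beta}
  \beta(H/H_i)\le Bn\,n_{i+1}^{-1/5}\quad(-1\le i<s),\qquad\text{and so}\qquad
  \beta(H)\le Bn.
\end{equation}

\begin{lemma}
\label{single}
Given $Q$ and $\delta>0$ there is an integer $k$ with the following property. Let
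$H\subset\GL(V)$ be as above, and let $N_1,\dots,N_k$ be normal subgroups with
$\beta(N_j)\ge\delta n$. Then any cosets $\sigma_1N_1,\dots,\sigma_kN_k$ have
representatives with no common non-zero fixed vector.
\end{lemma}

\begin{proof}
Choose an integer $b$ with $Bb^{-1/5}\le\delta/2$. Let $i\ge-1$ be maximal with
$n_i\le b$, and put $M=H_i$ and $M_j=M\cap N_j$. By \eqref{beta},
$$
  \log|M_j|\ge\beta(N_j)-\beta(H/M)\ge\delta n/2.
$$
In particular $i\ge0$. Split each block of $X_i$ into its $M$-isotypic components.
This gives a decomposition $V=\bigoplus_{x\in X}V_x$ into isotypic $M$-modules of
dimension at most $b$, which $H$ permutes transitively.

For $Y\subset X$, let $f_j(Y)$ be the logarithm of the order of the image of $M_j$ in
$\prod_{x\in Y}\GL(V_x)$. This is an $H$-invariant rank function. Averaging a greedy
vector over $H$ shows that the constant vector $f_j(X)/|X|\ge\delta/2$ lies in
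$P(f_j)$. Hence
$$
  \delta|Y|/2\le f_j(Y)\le\mu|Y|,
$$
where $2^\mu$ bounds the orders of finite subgroups of $\GL_b(\Q)$. Take
$k\ge8b\mu/\delta$. Lemma~\ref{hall}, with all weights $1$, gives an order on $X$ and
$b$-element sets $J(x)\subset\{1,\dots,k\}$ such that for $j\in J(x)$ the group
$$
  D_{x,j}=\{g\in M_j: g\text{ is trivial on $V_y$ for all $y<x$ with $j\in J(y)$}\}
$$
acts non-trivially on $V_x$. As $D_{x,j}$ is normal in $M$ and $V_x$ is isotypic,
$D_{x,j}$ fixes no non-zero vector of $V_x$.

A vector $v=(v_x)$ fixed by all the $\sigma_j$ satisfies the equations
$$
  \sigma_jv_x=v_{\sigma_jx}\qquad(x\in X,\ j\in J(x)).
$$
Go through these one at a time, in increasing order of $x$. On reaching $(x,j)$,
suppose that some solution $v$ of the earlier equations has $v_x\ne0$. Then replace
$\sigma_j$ by $\sigma_jg$, with $g\in D_{x,j}$ chosen so that $v$ does not satisfy the
new equation. This changes neither the earlier equations nor the action of $\sigma_j$
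on~$X$.

At the end, let $Y$ be the set of those $x$ such that $v_x\ne0$ for some solution $v$
of the whole system. Each equation relates two blocks by an isomorphism, so both or
neither of them lie in $Y$. Thus the $b|Y|$ equations with $x\in Y$ form a separate
system on $\bigoplus_{x\in Y}V_x$, a space of dimension at most $b|Y|$. By construction,
each of them lowers the dimension of the space of solutions of this system. So it has
no non-zero solutions, and $Y$ is empty.
\end{proof}

It remains to deal with large alternating factors. Let $\Gamma$ and $I$ be as in the
proposition. Put $w_V=\dim V$, and let $N_S$ be the kernel of $\Gamma\to\Gamma^S$.

Fix a chief series of $\Gamma$. We call a factor $\varphi$ of it \emph{large} if
$\varphi\cong\Alt_q^k$ with $q>Q$. A normal subgroup $N$ either centralises $\varphi$,
in which case $\varphi$ survives in $\Gamma/N$, or \emph{covers} it, meaning that every
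element of $\varphi$ has a representative in $N$. If $N$ and $N'$ cover $\varphi$, then
so does $N\cap N'$, as one sees by taking commutators. We say that $V$ \emph{involves}
$\varphi$ if $\varphi$ survives in the image $H$ of $\Gamma$ in $\GL(V)$. The large
factors that survive in $\Gamma^S$ are then exactly those for which
$$
  S_\varphi=\{V\in S: V\text{ involves }\varphi\}
$$
is non-empty. By the Jordan--H\"older theorem, the factors involved in $V$ can be
identified, as groups with an action of $\Gamma$, with distinct factors of a chief
series of $H$ that passes through all the $L_i$ and $H_i$.

\begin{lemma}
\label{peel}
Let $Q$ be sufficiently large in terms of $c$. If $S\ne\emptyset$ and
$w(S)\le2c\,\alpha(\Gamma^S)$, then there is a large factor $\varphi\cong\Alt_q^k$
with $0<w(S_\varphi)\le kq^{11/10}$.
\end{lemma}

\begin{proof}
Suppose not. We have
$$
  \alpha(\Gamma^S)=\sum_{V\in S}w_V
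  \sum_{\varphi\text{ involved in }V}\frac{\log|\varphi|}{w(S_\varphi)},
$$
so it is enough to show that each inner sum is less than $1/(2c)$. Fix $V$, of
dimension $n$, and note that $w(S_\varphi)\ge n$ for the factors that it involves.

By \eqref{layers}, a large factor can occur in $H_i/L_i$ only if $Cn_i^{4/5}\ge Q$.
These factors contribute at most the sum of $Cn_i^{-1/5}$ over such $i$, which is at
most $8C(C/Q)^{1/4}$.

For a natural factor $\varphi=L_i/H_{i-1}$ we have $\log|\varphi|\le kq\log q$ and
$w(S_\varphi)^2\ge n\cdot kq^{11/10}$. By \eqref{natural} it contributes at most
$(2/n_{i-1})^{1/2}q^{-1/20}\log q$. The sum over $i$ is at most
$7\sup_{q>Q}q^{-1/20}\log q$. Both bounds tend to $0$ as $Q\to\infty$.
\end{proof}

\begin{lemma}
\label{cluster}
Let $Q$ be sufficiently large. Suppose that every $V\in S$ involves the large factor
$\varphi\cong\Alt_q^k$, and that $0<w(S)\le kq^{11/10}$. Let $N$ be a normal subgroup
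of $\Gamma$ that covers $\varphi$. Then any two cosets $\sigma_1N$, $\sigma_2N$ have
representatives with no common non-zero fixed vector in $W=\bigoplus_{V\in S}V$.
\end{lemma}

\begin{proof}
Let $V\in S$, so that $n=\dim V\le kq^{11/10}$. If $\varphi$ occurred in $H_i/L_i$,
then \eqref{layers} would give $kq\le Cn\,n_i^{-1/5}$ and $q\le Cn_i^{4/5}$. These imply
$q\le C^5q^{2/5}$, which is false for large $Q$. So $\varphi$ is a natural factor
$L_i/H_{i-1}$, with $i$ depending on $V$. From now on, blocks of $V$ are those of
this $X_i$.

Write $\varphi=\varphi_1\times\dots\times\varphi_k$ with $\varphi_a\cong\Alt_q$. Let
$W_a$ be the sum, over all $V\in S$, of the blocks in the support of $\varphi_a$. Then
$W=\bigoplus W_a$, and $\Gamma$ permutes the $W_a$ in the same way as the $\varphi_a$.
In particular $\dim W_a\le q^{11/10}$.

\smallskip
\emph{Subgroups acting on one $W_a$.}
Intersect $N$ with the preimage of $L_i$ for each $V\in S$. The new $N$ still covers
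$\varphi$, and acts on it by inner automorphisms. The resulting surjection
$N\to\varphi$ agrees with the map $N\to L_i/H_{i-1}$ for every $V$.

Let $P_a$ be generated by all the subgroups $P\subset N$ that are minimal subject to
having image $\varphi_a$. By minimality, every non-trivial quotient of such a $P$
surjects onto $\Alt_q$. A finite subgroup of $\GL_m(\CC)$ has an abelian normal subgroup
of index at most $(\sqrt{8m}+1)^{2m^2}$ (\cite{CR} \S36). So for large $Q$ these $P$,
and hence $P_a$, have no non-trivial complex representation of dimension at most
$q^{1/3}$.

It follows that $P_a$ acts trivially on every block in $W_{a'}$ for $a'\ne a$. This is
clear if $i=0$; if $i\ge1$, then $P_a$ stabilises each of the $q$ sub-blocks, which
have dimension at most $q^{1/10}$. On the other hand, the $P_a$ generate a normal
subgroup of $\Gamma$ that acts non-trivially on each $V\in S$, and so has no non-zero
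fixed vector in $W$. Therefore $W_a^{P_a}=0$.

\smallskip
\emph{The first element.}
Consider a cycle of $\sigma_1$ on $\{1,\dots,k\}$, of length $t$ and containing $a$.
Replacing $\sigma_1$ by $\sigma_1p$ with $p\in P_a$ does not affect the other cycles.
It changes the action of $g=\sigma_1^t$ on $\varphi_a$ by an arbitrary inner
automorphism. So we may assume that $g$ acts on $\varphi_a\cong\Alt_q$ as conjugation
by a permutation $\pi$ that is a $q$-cycle or a $(q-1)$-cycle.

Take an orbit of $g$ on the blocks in $W_a$, of length $r$ and containing $V_x$. The
fixed space of $g$ on the sum of these blocks is isomorphic to that of $g^r$ on $V_x$.
Note that $\pi^r$ has at most $r+1$ cycles. If $i\ge1$, then $g^r$ permutes the $q$
sub-blocks of $V_x$ as $\pi^r$. If $i=0$, then $V_x$ is the tensor product of the
standard representation with a space $U$, and $g^r$ acts as $\pi^r\otimes h$ for some
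$h\in\GL(U)$; here every eigenvalue of $\pi^r$ has multiplicity at most $r+1$. In both
cases the fixed space has dimension at most $(r+1)\dim V_x/(q-1)$. Summing over the
orbits,
$$
  \dim W_a^g\le\frac{2\dim W_a}{q-1}\le3q^{1/10}.
$$
Do this for every cycle of $\sigma_1$. Then all the fixed vectors of $\sigma_1$ lie in
$\bigoplus_{a=1}^k F_a$, for certain subspaces $F_a\subset W_a$ of dimension at most
$3q^{1/10}$.

\smallskip
\emph{The second element.}
Put $F'_a=\sigma_2^{-1}F_{\sigma_2a}\subset W_a$. Let $\Pi$ and $\Pi'$ be the
orthogonal projections onto $F_a$ and $F'_a$, for a $P_a$-invariant inner product on
$W_a\otimes\CC$. The average of $p\Pi p^{-1}$ over $p\in P_a$ is positive semidefinite,
has trace $\dim F_a$ and commutes with $P_a$. Its eigenspaces have dimension greater
than $q^{1/3}$, so its eigenvalues are at most $q^{-1/3}\dim F_a$. Hence
$$
  \frac1{|P_a|}\sum_{p\in P_a}\Tr(p\Pi p^{-1}\Pi')\le9q^{1/5-1/3}<1.
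$$
Each term is at least $\dim(pF_a\cap F'_a)$, so $p_aF_a\cap F'_a=0$ for some
$p_a\in P_a$. If $v=(v_a)$ is fixed by $\sigma_1$ and by $\sigma_2p_1\cdots p_k$, then
$p_av_a\in p_aF_a\cap F'_a$ for all $a$, and $v=0$.
\end{proof}

We can now prove Proposition \ref{groups}. Choose $Q=Q(c)$ so that Lemmas \ref{peel}
and \ref{cluster} hold. The functions
$$
  f_\alpha(S)=\alpha(\Gamma^S),\qquad f_\beta(S)=\beta(\Gamma^S)
$$
are rank functions on $I$, because their increments at $V$ are the values of $\alpha$
and $\beta$ on the image of $N_S$ in $\GL(V)$. The hypothesis says that
$w/c\in P(f_\alpha+f_\beta)$. Each greedy vector of $f_\alpha+f_\beta$ is a sum of greedy
vectors of $f_\alpha$ and $f_\beta$, so $w/c\le x+y$ for some $x\in P(f_\alpha)$ and
$y\in P(f_\beta)$. Let $I_\alpha$ be the set of those $V$ with $x_V\ge w_V/(2c)$, and
$I_\beta$ its complement. Then
$$
  w(S)\le2cf_\alpha(S)\quad(S\subset I_\alpha),\qquad
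  w(S)\le2cf_\beta(S)\quad(S\subset I_\beta).
$$

Two elements suffice for each $S\subset I_\alpha$, by induction on $|S|$. Indeed, take
$\varphi$ from Lemma~\ref{peel}, and two elements that work for
$S'=S\setminus S_\varphi$. The group $N_{S'}$ covers $\varphi$. By Lemma~\ref{cluster}
we can multiply the two elements by elements of $N_{S'}$ so that they work for
$S_\varphi$ as well.

For $I_\beta$, put $\delta=1/(4c)$, take $k$ from Lemma~\ref{single}, and let
$e'=\lceil2kB/\delta\rceil$. By \eqref{beta} we have
$2\delta w(S)\le f_\beta(S)\le Bw(S)$ for $S\subset I_\beta$. Apply Lemma~\ref{hall}
to $e'$ copies of $f_\beta$. Start with $\sigma_1=\dots=\sigma_{e'}=1$ and go through
$I_\beta$ in the resulting order. On reaching $V$, consider the normal subgroups
$$
  N_j=N_{\{U<V\,:\,j\in J(U)\}}\qquad(j\in J(V)).
$$
Their images in $\GL(V)$ have $\beta\ge\delta\dim V$. By Lemma~\ref{single} we can
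multiply each $\sigma_j$ with $j\in J(V)$ by an element of $N_j$, so that these $k$
elements have no common non-zero fixed vector in $V$. Later steps do not change their
action on $V$. This proves the proposition, with $e=e'+2$.

\smallskip

To deduce Corollary \ref{points}, fix $L$ and put $\Gamma=\Gal(L/K)$. By compactness, as
in \S2, it is enough to find $e$ elements of $\Gamma$ with no common fixed point in
$X(L)\setminus X(K)$. Let $\Omega_1,\dots,\Omega_m$ be the orbits on this set. Decompose
the permutation modules into irreducibles, $\Q[\Omega_a]=\bigoplus_{V\in I_a}V$. Consider
the rank functions $f(S)=\log|\Gamma^S|$ on $\coprod I_a$ and
$f'(J)=f(\bigcup_{a\in J}I_a)$ on $\{1,\dots,m\}$.

The hypothesis, applied to the Galois subextensions of $L/K$, gives
$(|\Omega_a|/c)_a\in P(f')$. Every greedy vector of $f'$ has the form $(x(I_a))_a$ for a
greedy vector $x$ of $f$. So there is $x\in P(f)$ with $x(I_a)\ge|\Omega_a|/c$ for
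all~$a$. Each $I_a$ then contains some $V_a$ with $x_{V_a}\ge\dim V_a/c$, and
Proposition~\ref{groups} applies to the family $(V_a)$. The $e$ elements that it provides
have no common fixed point in $\Omega_a$, since every point of $\Omega_a$ has non-zero
projection to $V_a$.

\begin{remark}
\label{sharp}
Let $\omega\ge1$ be any unbounded increasing function. Proposition~\ref{groups} becomes
false if $c\log|\Gamma^S|$ is replaced by $r\,\omega(r)$, where $r=\log|\Gamma^S|$. Given
$e$, there are graphs with chromatic number greater than $2^e$, degrees at most some
$D=D(e)$ and arbitrarily large girth $g$ \cite{Bol}. Take one with $\omega(g-1)\ge D$.
Let $\Gamma$ be the group of $\pm1$-valued functions on the vertices, and attach to each
edge $xy$ the character $\sigma\mapsto\sigma(x)\sigma(y)$. For a set $S$ of edges, $r$
is the size of a spanning forest. Either $S$ is a forest and $|S|=r$, or $r\ge g-1$ and
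$|S|\le Dr\le r\,\omega(r)$. But any $e$ elements of $\Gamma$ colour the vertices with
$2^e$ colours, and the character of a monochromatic edge is trivial on all of them.
\end{remark}

\end{document}
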